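# BLOCKED TWO-LEVEL REGULAR DESIGNS WITH THE FEWEST ALIASED OR CONFOUNDED TWO-FACTOR INTERACTIONS

Claude

*Autonomous unpublished manuscript*

This paper studies minimum aberration (MA) blocked designs under the combined wordlength pattern of Chen and Cheng. Its leading term, $3A_{3,0}+A_{2,1}$, counts the two-factor interactions that are aliased with main effects or confounded with blocks. Xu [*Ann. Statist.* **34** (2006) 2534–2553] gave a lower bound on $A_{2,1}$ and a sufficient condition for MA. For two-level regular designs, we determine the exact minimum of $3A_{3,0}+A_{2,1}$ for all numbers of runs, factors and blocks, and we characterize all designs that attain it. With $2^p$ blocks, the minimum is the smallest of at most $p+2$ explicit numbers. The theory explains the exceptional two-level designs that Xu found by computer. It also yields two infinite families of MA designs that are optimal under none of the other three standard criteria.

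**1. Introduction.** When a fractional factorial experiment is run in blocks, a two-factor interaction can be lost in two ways. It may be aliased with a main effect, or it may be confounded with a block effect. A design that is good in one respect need not be good in the other.

Consider a regular $2^{n-k}$ design in $2^p$ blocks, called a $(2^{n-k}:2^p)$ design. Let $A_{i,0}$ be the number of treatment defining words of length $i$, and let $A_{i,1}$ be the number of $i$-factor interactions confounded with blocks. We consider only regular main effect (RME) designs, for which $A_{1,0}=A_{2,0}=A_{1,1}=0$. The *minimum aberration* (MA) criterion [4] has been extended to blocked designs through the sequences

$$
\begin{aligned}
W_{\rm scf}&=(A_{3,0},A_{2,1},A_{4,0},A_{3,1},A_{5,0},A_{4,1},\ldots),\\
W_{\rm cc}&=(3A_{3,0}+A_{2,1},\,A_{4,0},\,10A_{5,0}+A_{3,1},\,A_{6,0},\ldots),\\
W_1&=(A_{3,0},A_{4,0},A_{2,1},A_{5,0},A_{6,0},A_{3,1},\ldots),\\
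W_2&=(A_{3,0},A_{2,1},A_{4,0},A_{5,0},A_{3,1},A_{6,0},\ldots);
\end{aligned}
$$

see [6], [1] and [3]. An MA $W$ design minimizes the entries of $W$ one after another. Three of these sequences begin with $A_{3,0}$. The remaining one, $W_{\rm cc}$, allows aliasing to be traded against confounding, and even its first entry is hard to minimize.

Chen and Cheng [1] expressed $W_{\rm cc}$ through the blocked residual design and identified MA designs in a number of cases. Xu [7] proved a lower bound on $A_{2,1}$ and showed that a blocked design has MA under all four criteria if it attains this bound and its unblocked design has MA. Many parameter values admit no such design. For these, he enumerated resolution III designs with up to 64 runs and 32 factors, and found four cases in which $W_{\rm cc}$ disagrees with all the other criteria. Zhao, Li and Karunamuni [10] obtained the exact minimum of $A_{2,1}$ for two-level designs and gave two constructions of designs with weak MA. Further constructions and tables appear in [9] and [8]. For unblocked designs, the minimum of $A_{3,0}$ was found by Chen and Hedayat [2] and, in the language of Schur triples, by Samotij and Sudakov [5]. To our knowledge, the minimum of $3A_{3,0}+A_{2,1}$ has not been determined in general.

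We solve this problem for all $n$, $k$ and $p$. For two-level designs, Theorem 1 replaces the bound and sufficient condition of [7] by a bound on the whole leading term that is always attained, together with a necessary and sufficient condition for equality. The later entries of $W_{\rm cc}$ are settled here only in the situations of Theorems 2 and 3, and designs with more than two levels are not treated.

Section 2 describes two kinds of residual sets. Section 3 contains the lemmas, Section 4 the main results and Section 5 the applications to MA designs. Proofs are collected in the Appendix.

**2. A geometric approach: residual sets.** Write $N=2^{n-k}$, $P=2^p$ and $Q=N/P$, where $P,Q\ge2$. Let $G=GF(2)^{n-k}$. An RME design is specified by a subspace $F$ of size $P$, whose nonzero points are the block effects, and a set $T\subset G\setminus F$ of $n$ points that spans $G$. Its *residual set* [1] is
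$$U=G\setminus(F\cup T),\qquad f=|U|=N-P-n .$$
The design is unique when $f=0$, so we assume $f\ge1$. Put $w=f+P$. Let $R$ be the power of 2 with $R/2<w\le R$, and put $j=w-R/2$.

The cosets of $F$ are called *classes*. A set is *balanced* over a family of classes if its numbers of points in them differ by at most one. A *cap* is a set in which no three points sum to zero. Let $\beta(x,\ell)$ be the least sum of squares of $\ell$ nonnegative integers with sum $x$. It is attained exactly when the integers differ by at most one, and

$$\beta(x+1,\ell)-\beta(x,\ell)=2\lfloor x/\ell\rfloor+1,\qquad \beta(x,\ell)\le x\lceil x/\ell\rceil\le x^2. \tag{1}$$

Let $B(x,\ell)=[\beta(x,\ell)-x]/2$.

For $X\subset G\setminus F$, let $S(X)$ and $E(X)$ be the numbers of ordered pairs $(v,v')\in X^2$ with $v+v'\in X$ and with $v+v'\in F$, respectively. Thus $S(T)=6A_{3,0}$ and $E(T)=n+2A_{2,1}$. Define
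$$\Psi(X)=S(X)+2E(X),\qquad \delta(U)=fw-\Psi(U).$$

A subspace $K$ has *type* $(a,c)$ if $|K|=a$ and $|K\cap F|=c$. Then $K\setminus F$ meets $a/c-1$ classes, each in $c$ points. We single out two kinds of residual sets.

*Kind* I. There is a subspace $K$ of type $(a,c)$ containing $U$ such that $T\cap K$ is a cap of size at most $(a-c)/2$, balanced over the classes that meet $K\setminus F$.

*Kind* II. There is a subspace $K\supset F$ with $K\setminus F\subset U$ such that $U\setminus K$ is nonempty, lies in one coset of $K$, and is balanced over the classes in that coset. Necessarily $|K|=R/2$ and $|U\setminus K|=j$.

The cap required for kind I exists for every size up to $(a-c)/2$. If $c\ge2$, take a balanced subset of the complement in $K$ of a hyperplane not containing $K\cap F$. If $c=1$, any hyperplane will do. The possible types for kind I therefore form the set
$$\mathcal C=\{(a,c)\text{ powers of }2:\ c\le P,\ \ 2\le a/c\le Q,\ \ (a-c)/2\le f\le a-c\}.$$
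Each $c$ occurs in at most one pair. With $z=a-c-f$, define

$$\delta_{\rm I}(a,c)=f(P-c)+z(f-z)+\beta(z,a/c-1), \tag{2}$$

$$\delta_{\rm II}=j(R-P-2j)+\beta(j,R/(2P)). \tag{3}$$

**3. Some lemmas.** For $K=G$, the first lemma is the leading residual design identity of [1].

LEMMA 1. *Suppose that $K$ has type $(a,c)$ and that $K\setminus F$ is partitioned into sets $X$ and $Z$ of sizes $x$ and $z$. Then $\Psi(X)\le x(x+c)$ and*
$$\Psi(X)=x(x+c)-z(x-z)-S(Z)-E(Z).$$
*In particular,*

$$2(3A_{3,0}+A_{2,1})=n(n-f-1)+\delta(U). \tag{4}$$

Call $U$ *optimal* if it maximizes $\Psi$ among all $f$-point subsets of $G\setminus F$. The requirement that $T$ span $G$ is ignored until the proof of Theorem 1.

LEMMA 2. *Suppose that $X\subset G\setminus F$, that $K$ has type $(a,c)$ and that $y=|X\setminus K|$. Then*
$$\Psi(X)\le\Psi(X\cap K)+3y^2+4cy.$$
*The term $4cy$ can be dropped if $X\setminus K$ is disjoint from $K+F$.*

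LEMMA 3. *Suppose that $K$ has type $(a,c)$ and that $X\subset K\setminus F$ has $x<a-c$ points. Then $K$ has a hyperplane $H$ for which $u=|X\setminus H|$ satisfies*
$$2u\Big(1-\frac{x+c}{a}\Big)\le x-\frac{\Psi(X)}{x+c}.$$

Lemma 3 is a standard character sum argument. Passing to a hyperplane in this way, and exchanging points across a subspace, are ideas also used in [5]. The difficulty in the blocked problem is that the hyperplane need not contain $F$.

LEMMA 4. *A set of kind* I *and type $(a,c)$ has $\delta(U)=\delta_{\rm I}(a,c)$. A set of kind* II *has $\delta(U)=\delta_{\rm II}$.*

For a subspace $K$ of type $(a,c)$, let $y=|U\setminus K|$ and $z=|T\cap K|$. We say that $K$ is *close* to $U$ if one of the following holds:

- (C1) $F\subset K$, $a\ge2P$, $z\le(a-P)/2$ and $y\le a/2-P/3$;
- (C2) $F\not\subset K$, $a\ge4c$ and $\max(y,z)<a/2-3c/4$.

LEMMA 5. *If $U$ is optimal and some subspace is close to $U$, then $U$ is of kind* I *or* II.

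LEMMA 6. *If $U$ is optimal and $f>P$, then some subspace is close to $U$.*

**4. Main results.** Let $\delta^*$ be the smallest of $\delta_{\rm II}$ and the numbers $\delta_{\rm I}(a,c)$, $(a,c)\in\mathcal C$.

THEOREM 1. *The minimum of $3A_{3,0}+A_{2,1}$ over all $(2^{n-k}:2^p)$ RME designs equals*
$$\tfrac12\,[\,n(n-f-1)+\delta^*\,].$$
*A design attains it if and only if its residual set is of kind* I *with $\delta_{\rm I}(a,c)=\delta^*$, or of kind* II *with $\delta_{\rm II}=\delta^*$.*

In particular, every MA $W_{\rm cc}$ design has one of these two forms. The result is especially simple for $n\le N/2$.

COROLLARY 1. *Suppose that $Q\ge4$.*

(i) *If $n\le(N-P)/2$, the minimum is $B(n,Q-1)$. It is attained exactly when $T$ is a cap balanced over the classes other than $F$.*

(ii) *If $n=(N-P)/2+t$ with $1\le t\le P/2$, the minimum is the smaller of*
$$M_1=B(n,Q/2)\qquad\text{and}\qquad M_2=3t(N-2P)/4+B(n,Q-1).$$
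*The minimizing designs are those in* (a) *if $M_1<M_2$, those in* (b) *if $M_2<M_1$, and both if $M_1=M_2$:*

- (a) *$T$ is a balanced subset of $G\setminus H$, where $H$ is a hyperplane containing $F$. Here $A_{3,0}=0$ and $A_{2,1}=M_1$.*
- (b) *$T=[G\setminus(H\cup F)]\cup Z$, where $H$ is a hyperplane not containing $F$ and $Z\subset H\setminus F$ is a balanced cap of size $t$. Here $A_{3,0}=t(N-2P)/4$ and $A_{2,1}=B(n,Q-1)$.*

We claim no novelty for part (i) or for the resolution IV designs in (a); see [10]. The point of part (ii) is that (b) is their only competitor among all resolution III designs. This determines when $W_{\rm cc}$ departs from the other criteria.

THEOREM 2. *Suppose that $Q\ge4$ and $n\le N/2$.*

(i) *If $n\le(N-P)/2$, or if $n>(N-P)/2$ and $M_1<M_2$, then every design with MA under both $W_{\rm scf}$ and $W_2$ has MA under $W_{\rm cc}$.*

(ii) *If $n>(N-P)/2$ and $M_2<M_1$, then no MA $W_{\rm cc}$ design has MA under $W_{\rm scf}$, $W_1$ or $W_2$.*

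When the minimizer in Theorem 1 is unique, it has MA with respect to the entire sequence $W_{\rm cc}$.

THEOREM 3. *Up to isomorphism, each of the following is the unique MA $W_{\rm cc}$ design for its parameters, and it does not have MA under $W_{\rm scf}$, $W_1$ or $W_2$.*

(i) *For $P\ge8$, $Q\ge4$ and $n=(N-P)/2+1$, the design in Corollary* 1(ii)(b) *with $t=1$.*

(ii) *For $P\ge4$, $Q\ge4P$ and $n=(P-1)(Q-1)$, the design $T=\{v+v':0\ne v\in K,\ 0\neq v'\in F\}$, where $K$ is a subspace complementary to $F$.*

**5. MA blocked designs.** Table 1 lists all cases with $N\le128$ and $n\le N/2$ in which $M_2<M_1$. It is quickly checked by hand, because $M_1-M_2$ decreases with $t$. The first four rows are precisely the two-level exceptions in Table 2 of [7].

TABLE 1
*Cases with $n\le N/2$ in which MA $W_{\rm cc}$ designs have resolution* III

| $N$ | $p$ | $n$ | $A_{3,0}$ | $A_{2,1}$ | $M_2$ | $M_1$ |
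|---|---|---|---|---|---|---|
| 32 | 3 | 13 | 4 | 22 | 34 | 36 |
| 64 | 3 | 29 | 12 | 46 | 82 | 91 |
| 64 | 4 | 25 | 8 | 92 | 116 | 144 |
| 64 | 4 | 26 | 16 | 100 | 148 | 156 |
| 128 | 3 | 61 | 28 | 94 | 178 | 203 |
| 128 | 4 | 57 | 24 | 204 | 276 | 378 |
| 128 | 4 | 58 | 48 | 212 | 356 | 392 |
| 128 | 5 | 49 | 16 | 376 | 424 | 576 |
| 128 | 5 | 50 | 32 | 392 | 488 | 600 |
| 128 | 5 | 51 | 48 | 408 | 552 | 625 |
| 128 | 5 | 52 | 64 | 425 | 617 | 650 |

Consider $N=64$, $p=4$ and $n=29$. The lower bound of [7] is 126, and the true minimum 196 was established there by enumerating designs. Corollary 1 gives it at once as $\min(196,246)$.

A different phenomenon appears for $n>N/2$. Take $N=64$, $p=2$ and $n=45$. The MA $W_{\rm cc}$ design in Theorem 3(ii) has $(A_{3,0},A_{2,1})=(210,45)$, whereas the kind I design of type $(32,4)$ has $(208,54)$. The points missing from the former design span $G$. Hence it does not contain the resolution IV design with $N/2$ factors, in contrast to unblocked MA designs with $n>N/2$ [2].

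## APPENDIX

PROOF OF LEMMA 1. Let $W=X\cup(K\cap F)$. Separating the cases $v'\in X$ and $v'\in F$ gives

$$\Psi(X)=\#\{(v,v')\in X\times W:\ v+v'\in W\}\le x(x+c). \tag{A.1}$$

The difference $x(x+c)-\Psi(X)$ counts the pairs in $X\times W$ with sum in $Z$. Equivalently, it counts the pairs in $X\times Z$ with sum in $W$. The remaining pairs in $X\times Z$ have sum in $Z$, and they correspond to the $z^2-S(Z)-E(Z)$ pairs in $Z^2$ with sum in $X$. This proves the identity. Taking $K=G$, $X=U$ and $Z=T$ gives (4). $\square$

PROOF OF LEMMA 2. Let $Y=X\setminus K$. Give a pair $(v,v')\in Y^2$ the weight $\omega=3$, $2$ or $1$ if $v+v'$ lies in $X\cap K$, $F$ or $Y$, respectively, and the weight 0 otherwise. A triple with sum zero cannot have exactly one point outside $K$. Hence

$$\Psi(X)=\Psi(X\cap K)+\sum_{Y^2}\omega+4\,\#\{(v,v')\in(X\cap K)\times Y:\ v+v'\in F\}. \tag{A.2}$$

Each $v'\in Y$ occurs in at most $c$ of the last pairs, and in none if $v'\notin K+F$. $\square$

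PROOF OF LEMMA 3. For a character $\chi$ of $K$, write $\hat X(\chi)=\sum_{v\in X}\chi(v)=x-2u_\chi$, where $u_\chi=|X\setminus\ker\chi|$. By (A.1), $\Psi(X)=a^{-1}\sum_\chi\hat X(\chi)\hat W(\chi)^2$. Also $\sum_\chi\hat W(\chi)^2=a(x+c)$. Therefore
$$x(x+c)-\Psi(X)=\frac2a\sum_{\chi\ne1}u_\chi\hat W(\chi)^2\ge\frac2a\,[a(x+c)-(x+c)^2]\min_{\chi\ne1}u_\chi.\qquad\square$$

PROOF OF LEMMA 4. For kind I, apply Lemma 1 with $S(Z)=0$ and $E(Z)=\beta(z,a/c-1)$. For kind II, Lemma 1 and (A.2) give $\Psi(U)=\frac R2(\frac R2-P)+3j^2-\beta(j,R/(2P))$. Subtracting this from $fw$ gives (3). $\square$

PROOF OF LEMMA 5. Let $K$ be close to $U$. Put $Y=U\setminus K$, $Z=T\cap K$, $\ell=a/c-1$, $r=\min(y,z)$ and $\mu=\max(y,z)$. By Lemma 1,
$$\Psi(U\cap K)=g(z)-S(Z)-E(Z),\qquad g(z)=a(a-c)-(3a-2c)z+3z^2.$$

*Case* (C1). Join two points of $Y$ if their sum lies in $K\setminus F$. Composing a linear projection $G\to K$ with the map $K\to K/F$ colors this graph properly with $\ell+1$ colors. So at least $\beta(y,\ell+1)$ ordered pairs, including the diagonal ones, are not joined, and each of them has $\omega\le2$. By (A.2),
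$$\Psi(U)\le\Gamma(y,z):=g(z)-\beta(z,\ell)+3y^2-\beta(y,\ell+1).$$
The value $\Gamma(y-r,z-r)$ is attained by an $f$-point set of kind I or II. If $r>0$, then
$$\Gamma(y-r,z-r)-\Gamma(y,z)>r(3a-2P-6\mu)\ge0,$$
which contradicts optimality. Thus $r=0$ and $\Psi(U)=\Gamma(y,z)$.

If $y=0$, equality forces $Z$ to be a balanced cap, so $U$ is of kind I. If $z=0<y$, equality forces the color classes to differ in size by at most one, and any two points of different colors to be joined. The graph is then connected. So $Y$ lies in one coset of $K$ and is balanced there, and $U$ is of kind II.

*Case* (C2). Let $y_i$ and $z_i$ be the numbers of points of $Y$ and $Z$ in the $i$th of the $\ell$ classes that meet $K\setminus F$, and let $y'=\sum y_i$. Pairs in the same class have $\omega=2$, so (A.2) gives
$$
\begin{aligned}
\Psi(U)&\le g(z)-\sum z_i^2+3y^2-\sum y_i^2+4\sum y_i(c-z_i)\\
&\le g(z)+3y^2+4cy'-\beta(y'+z,\ell).
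\end{aligned}
$$
Since $y+z<\ell c$, the increments of $\beta(\cdot,\ell)$ up to $y+z$ are less than $2c$. Hence
$$\Psi(U)\le\Gamma(y,z):=g(z)+3y^2+4cy-\beta(y+z,\ell),$$
with strict inequality if $y'<y$.

Again $\Gamma(y-r,z-r)$ is attained by an $f$-point set. If $y=r$, use a set of kind I. If $z=r$, use $K\setminus F$ together with a balanced subset of $(v+K)\setminus F$, where $v\in F\setminus K$. Now
$$\Gamma(y-r,z-r)-\Gamma(y,z)=r(3a-6c-6\mu)+\beta(\mu+r,\ell)-\beta(\mu-r,\ell).$$
Suppose that $r>0$. This difference is positive if $\mu\le a/2-c$. Otherwise the integer $\mu$ lies strictly between $a/2-c$ and $a/2-3c/4$, so $c\ge8$ and $\mu\le a/2-3c/4-1$. By (1), the difference then exceeds
$$r\Big[3a-6c-6\mu+\frac{4\mu-2}{\ell}-2\Big]\ge r\Big[4-\frac6\ell+\frac c2-\frac c\ell\Big]>0,$$
because the first bracket decreases in $\mu$ and $\ell\ge3$. Thus $r=0$ and $\Psi(U)=\Gamma(y,z)$.

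If $y=0$, then $U$ is of kind I as before. If $z=0<y$, equality forces $Y\subset K+F$, the $y_i$ to differ by at most one, and any two points of $Y$ in different classes to have their sum in $K$. So $Y\subset v+K$ for some $v\in F\setminus K$. The subspace $K'=K\cup(v+K)$ has type $(2a,2c)$ and contains $U$. The set $T\cap K'$ lies in $v+K$, so it is a cap, and it has $c-y_i$ points in the $i$th class. Hence $U$ is of kind I. $\square$

The proof of Lemma 6 needs some numerical estimates. Suppose that $f>P$, so that $4P\le R\le N$. Let $\Psi^*$ be the optimal value, and put
$$\kappa=\Psi^*/w,\qquad d=f-\kappa,\qquad u_0=d/(2-w/R).$$
Thus $dw$ is the minimum of $\delta(U)$.

LEMMA A.1. (i) *$d\le2j$ and $d<0.172R$.*

(ii) *If $R\ge8P$, then $\kappa>R/3$.*

(iii) *If $j\ge P/2$, then $\kappa\ge6P/5$. If also $R=4P$, then $d\le P/2$.*

(iv) *If $R=4P$ and $j<P/2$, then $\Psi^*\ge2P^2$, $d\le3P/8$ and $d<(j+P/8)(1-j/(2P))$.*

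(v) *If $0\le u\le u_0$ and $0\le c\le P$, then $3u\le\kappa$ and $3u^2+2cu\le\kappa(u+c/2)$.*

PROOF. (i) By (1) and (3), $dw\le j(R-2j)$, so $d\le 2j$. With $\lambda=w/R$, the same inequality reads $d\le R(3-2\lambda-1/\lambda)\le(3-2\sqrt2)R$.

(ii) By (1) and (3), $\Psi^*\ge\frac R2(\frac R2-P)+2j^2\ge\frac3{16}R^2+2j^2>\frac R3(\frac R2+j)$.

(iii) Here $(R,P)\in\mathcal C$, with $z=R/2-j$ and $\beta(z,R/P-1)\le zP/2$. Hence

$$dw\le(R/2-j)(2j-P/2). \tag{A.3}$$

It follows that
$$\Psi^*-\tfrac65Pw\ge\tfrac R4\big(R-\tfrac{17}5P\big)-\tfrac35P^2+3\big(j-\tfrac25P\big)\big(j-\tfrac12P\big)\ge0.$$
For $R=4P$, (A.3) also gives $Pw/2-dw\ge2(j-P)^2$.

(iv) Here $P\ge4$. Measure $j$, $d$, $\kappa$, $f$ and $w$ in units of $P$, so that $f=1+j$, $w=2+j$ and $0<j<1/2$. We have three bounds:
$$dw\le3j-j^2,\qquad dw\le3j-\tfrac{13}9j^2\ \ \text{if }j>\tfrac14,\qquad dw\le1-j^2 .$$
The first two follow from (3), the second because $\beta(i,2)\le5i^2/9$ for integers $i\ge2$. The third follows from (2) with type $(2P,P/2)$.

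The first bound gives $\Psi^*\ge(2+2j^2)P^2$, and hence $\kappa\ge11/12$. Apply the three bounds on $j\le1/4$, on $1/4<j\le7/20$ and on $j>7/20$, respectively. This yields

$$d\le\min(1/5+j/2,\ 3/8). \tag{A.4}$$

Indeed, the first two ranges require $\frac25-\frac95j+\frac32j^2\ge0$ and $\frac25-\frac95j+\frac{35}{18}j^2\ge0$. Both expressions decrease on their ranges and are positive at the right endpoints. On the third range, $(1-j^2)/(2+j)<3/8$.

The last claim of (iv) is $d<(j+1/8)(1-j/2)$. For $j\le1/4$, it follows from the first bound, because $\frac14-j+\frac{15}{16}j^2-\frac12j^3>0$. For $1/4\le j\le1/2$, it follows from (A.4), because $\frac12j^2-\frac7{16}j+\frac3{40}<0$.

(v) The second inequality says that $u(\kappa-3u)\ge c(4u-\kappa)/2$. Both claims are clear for $u\le\kappa/4$. For $u>\kappa/4$, the left side decreases and the right side increases in $u$. Substitution then shows that either of the following conditions suffices:

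$$u_0\le\tfrac5{18}\kappa\ \text{ and }\ \kappa\ge\tfrac65P; \tag{A.5}$$

$$u_0\le\tfrac3{11}\kappa\ \text{ and }\ \kappa\ge\tfrac{11}{12}P. \tag{A.6}$$

Suppose first that $j\ge P/2$, and let $\eta=P/R\le1/4$. The inequality $u_0\le5\kappa/18$ is equivalent to $(28-5\lambda)d\le5(2-\lambda)f$. By (A.3), it holds if
$$5\lambda(2-\lambda)(\lambda-\eta)-(28-5\lambda)(1-\lambda)(2\lambda-1-\eta/2)\ge0.$$
This expression is linear in $\eta$. With $\xi=\lambda-0.7\le0.3$, its values at $\eta=0$ and $\eta=1/4$ are
$$0.245+2.35\xi+49.5\xi^2-15\xi^3\qquad\text{and}\qquad0.02625-1.65\xi+51.375\xi^2-15\xi^3.$$
In each, the last two terms sum to at least $45\xi^2$, and the resulting quadratic has negative discriminant. Together with (iii), this proves (A.5).

If $j<P/2$ and $R\ge8P$, then (i) and (ii) give $d<P<3\kappa/8$. Also $2-\lambda>23/16$. So $u_0<6\kappa/23$, and (A.5) holds.

Finally, let $j<P/2$ and $R=4P$, and use the units of (iv). The inequality $u_0\le3\kappa/11$ reads $44d\le3(6-j)(1+j-d)$. By (A.4), it follows from $1.5j^2+15.4j\le5.6$ when $j\le7/20$, and from $(6-j)(j+5/8)\ge5.5$ when $7/20\le j\le1/2$. Both hold at $j=7/20$, and hence on their ranges. This proves (A.6). $\square$

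PROOF OF LEMMA 6. For a subspace $K$ of type $(a,c)$, write $f_K=|U\cap K|$ and $w_K=f_K+c\le w$. Choose a smallest subspace $K$ satisfying

$$|K|\ge R\qquad\text{and}\qquad\Psi(U\cap K)\ge\kappa w_K. \tag{A.7}$$

One exists because $G$ qualifies.

Suppose that $a\ge2R$. Lemma 3 gives a hyperplane $H$ of $K$ that omits $u\le u_0$ points of $U\cap K$. If $H\supset K\cap F$, these points lie outside $H+F$, so Lemma 2 and Lemma A.1(v) give
$$\Psi(U\cap H)\ge\kappa w_K-3u^2\ge\kappa(w_K-u)=\kappa w_H.$$
Otherwise $|H\cap F|=c/2$, and the same lemmas give
$$\Psi(U\cap H)\ge\kappa w_K-3u^2-2cu\ge\kappa(w_K-u-c/2)=\kappa w_H.$$
In both cases $H$ satisfies (A.7), a contradiction. Hence $a=R$.

By (A.7) and Lemma 1, $f_K\ge\kappa$. Therefore $|U\setminus K|\le d<R/2-3P/4$. Since $|T\cap K|=R-w_K$, the subspace $K$ is close to $U$ unless

$$c=P\ \text{ and }\ w_K<R/2+P/2,\qquad\text{or}\qquad c\le P/2\ \text{ and }\ w_K\le R/2+3P/8. \tag{A.8}$$

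Assume (A.8), and put $\rho=w_K/R$. Lemma 3 gives a hyperplane $H$ of $K$, of type $(R/2,c')$, that omits at most $(f_K-\kappa)/(2-2\rho)$ points of $U\cap K$. With $y=|U\setminus H|=f-f_H$, it follows that

$$y\le d+\tau(f_K-\kappa),\qquad f_H\ge\kappa-\tau(f_K-\kappa),\qquad\tau=\frac{\max(2\rho-1,0)}{2-2\rho}. \tag{A.9}$$

Note that $0\le f_K-\kappa\le d$ and $|T\cap H|=R/2-c'-f_H$. By (C1) and (C2), $H$ is close to $U$ provided that

$$y<R/4-3P/8\qquad\text{and}\qquad f_H>R/4-c'/4. \tag{A.10}$$

We verify (A.10) in three cases, using Lemma A.1.

*Case* 1: $R\ge8P$. Here $\rho<9/16$, so $\tau<1/7$. Hence $y\le8d/7<0.197R<R/4-3P/8$ and $f_H>R/3-R/40>R/4$.

*Case* 2: $R=4P$ and $j\ge P/2$. If $c=P$, then $\tau<1/3$ and $f_K-\kappa<3P/2-6P/5$. If $c\le P/2$, then $\tau\le3/13$ and $f_K-\kappa\le P/2$. Either way, $\tau(f_K-\kappa)<P/8$. Hence $y<5P/8$ and $f_H>P$.

*Case* 3: $R=4P$ and $j<P/2$. Since $\rho\le w/R$, (A.9) and Lemma A.1(iv) give
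$$y\le\frac{d}{1-j/(2P)}<j+P/8.$$
So $y<5P/8$ and $f_H>7P/8$, which proves (A.10) when $c'\ge P/2$.

If $c'\le P/4$, then $c\le P/2$ and $w_K\le f+P/2<2P$. Thus $\tau=0$ and $y\le d\le3P/8$. If we had $f_H\le P-c'/4$, Lemmas 1 and 2 would give
$$\Psi^*\le f_H(f_H+c')+3y^2+4c'y\le\Big(\frac{15\cdot19}{256}+\frac{27}{64}+\frac38\Big)P^2<2P^2,$$
contrary to Lemma A.1(iv). $\square$

PROOF OF THEOREM 1. Each ordered pair in $U^2$ contributes at most 2 to $\Psi(U)$. So $\Psi(U)\le2f^2$, with equality exactly when $U$ lies in one class. For $f\le P$, the optimal sets are therefore those of kind II, with $K=F$. For $f>P$, Lemmas 5 and 6 show that every optimal set is of kind I or II. Lemma 4 and (4) now give the theorem, once we show that some optimal $T$ spans $G$.

A hyperplane has at most $(N-P)/2$ points outside $F$, so every $T$ spans $G$ when $n>(N-P)/2$. Suppose that $n\le(N-P)/2$. Since $A_{3,0}\ge0$ and $A_{2,1}\ge B(n,Q-1)$, every balanced cap is optimal, and we need one that spans $G$. If $Q=2$, take any $n$ points of $G\setminus F$ that include a basis.

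If $Q=2^q\ge4$, write $G=GF(2)^q\times F$, and let $e_1,\ldots,e_p$ be a basis of $F$. List the nonzero vectors of $GF(2)^q$ as $x_1,x_2,\ldots$, repeating with period $Q-1$, so that $x_1,\ldots,x_q$ is a basis and $x_{q+1}=x_1+x_2$. Choose distinct points $(x_i,v_i)$, $1\le i\le n$, in which every $v_i$ has $e_1$-coordinate 1. Take $v_i=e_1$ for $i\le q+1$ and $v_i=e_1+e_{i-q}$ for $q+2\le i\le q+p$. The remaining points can be chosen because no class is used more than $P/2$ times. The result is a balanced cap whose first $q+p$ points span $G$. $\square$

PROOF OF COROLLARY 1. Part (i) was shown in the preceding proof. In part (ii), $N/4\le N/2-P\le f<(N-P)/2$. Hence $\mathcal C$ consists of $(N/2,P/2)$ and, when $t=P/2$, of $(N/2,P)$. The first type gives the designs in (b). The second type and kind II give those in (a).

In (b), a point $v\in Z$ splits $G\setminus H$ into $N/4$ pairs with sum $v$, and exactly $P/2$ of these meet $F$. There are no other words of length 3, so $A_{3,0}=t(N/4-P/2)$. The values of $A_{2,1}$ follow from balance. $\square$

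PROOF OF THEOREM 2. (i) We follow the argument for Lemma 7 of [7]. By Corollary 1, all minimizers of $3A_{3,0}+A_{2,1}$ have $A_{3,0}=0$ and the same $A_{2,1}$. A design $D$ with MA under $W_{\rm scf}$ and $W_2$ is therefore one of them.

Suppose that $D'$ agrees with $D$ in $A_{r,0}$ for $r\le2i-1$ and in $A_{r,1}$ for $r\le i$, where $i\ge2$. Then $A_{2i,0}(D)\le A_{2i,0}(D')$ by $W_2$. If equality holds, then $A_{2i+1,0}(D)\le A_{2i+1,0}(D')$ by $W_2$, and $A_{i+1,1}(D)\le A_{i+1,1}(D')$ by $W_{\rm scf}$, since $i+2\le2i$. The next entry of $W_{\rm cc}$ is a positive combination of these two numbers. It is thus no larger for $D$, and it is equal only if both numbers agree. Induction on $i$ completes the proof.

(ii) Every MA $W_{\rm cc}$ design is of the form (b) and has $A_{3,0}>0$, while the designs in (a) have $A_{3,0}=0$. $\square$

PROOF OF THEOREM 3. (i) Here $f=(N-P)/2-1$ and $j=P/2-1$. We have $\delta_{\rm I}(N/2,P/2)=f(P/2+1)$ and $\delta_{\rm II}\ge j(N-2P+3)$. Hence
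$$\delta_{\rm II}-\delta_{\rm I}(N/2,P/2)\ge(P-6)(N-3P)/4-2>0,$$
that is, $M_2<M_1$. Any two choices of $H$ and of the single point of $Z$ are related by a linear automorphism of $G$ that preserves $F$. So the minimizer is unique up to isomorphism, and Theorem 2(ii) applies.

(ii) Here $f=Q-1$, and $\mathcal C$ consists of $(Q,1)$ and the pairs $(2Q,c)$ with $2\le c\le P$. For the latter, $z=\ell c/2-(c/2-1)$, where $\ell=2Q/c-1$. By (1), $\beta(z,\ell)\ge\ell c^2/4-(c/2-1)(c-1)$. Therefore
$$\delta_{\rm I}(2Q,c)-\delta_{\rm I}(Q,1)\ge(c-2)(2Q-7c+8)/4,$$
which is positive for $4\le c\le P$. A set of kind II lies in a subspace of type $(2Q,P)$, so $\delta_{\rm II}\ge\delta_{\rm I}(2Q,P)$ by Lemma 1. Hence every minimizer is of kind I with $c\le2$.

If $c=1$, then $U\cup\{0\}$ is a subspace complementary to $F$. If $c=2$, let $K'$ be the subspace in the definition of kind I, with $K'\cap F=\{0,e\}$. Each class other than $F$ contains exactly one point of $U$ and one point of the cap $Z=T\cap K'$. If distinct $v,v'\in U$ had $v+v'\notin U$, then $v+e$, $v'+e$ and $v+v'$ would be three points of $Z$ with sum zero. So $U\cup\{0\}$ is again a complement of $F$. This proves uniqueness.

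Finally, this design has $6A_{3,0}=(P-1)(P-2)(Q-1)(Q-2)$. A kind I design of type $(2Q,P)$ has $z=Q+1-P$ and
$$6A_{3,0}=(N-2Q)(N-4Q+3z)=(P-1)(P-2)Q(Q-3),$$
which is smaller. The other three criteria all begin with $A_{3,0}$, so the design has MA under none of them. $\square$
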